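\documentclass[11pt,a4paper]{article}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\ma}{\mathcal}
\newcommand{\lc}{\lceil}
\newcommand{\rc}{\rceil}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{The exponents of cancellative and union-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_t(n,r)$ and $U_t(n,r)$ be the largest sizes of a $t$-cancellative and of a $t$-union-free $r$-uniform hypergraph on $n$ vertices. For fixed $t\ge3$ and $r\ge3$ we prove that
$$C_t(n,r)=n^{\lc\frac{r}{\lf t/2\rf+1}\rc-o(1)}\quad\text{and}\quad U_t(n,r)=n^{\lc\frac r{t-1}\rc-o(1)},$$
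where the first formula excludes the case that $t$ is odd and $r\equiv1\pmod{\lf t/2\rf+1}$. In that case, which contains the $(9,5)$-problem of Gowers and Long, we determine the exponent to within $1/3$. These results disprove, for every odd $t\ge3$, the bound $C_t(n,r)=O(n^{\lc 2r/(t+2)\rc})$ suggested by Shangguan and Tamo.

The lower bounds come from a Behrend-type construction whose edges are matrices over a number field with a common Gram matrix.
\end{abstract}

\section{Introduction}

An {\it $r$-graph} is a family of $r$-element sets, called {\it edges}. It is {\it $t$-cancellative} if there are no distinct edges $A_1,\ldots,A_t,B,C$ with
$$A_1\cup\cdots\cup A_t\cup B=A_1\cup\cdots\cup A_t\cup C.$$
When there are at least $t+2$ edges, this says that the symmetric difference $B\triangle C$ of two edges is never covered by $t$ or fewer other edges. An $r$-graph is {\it $t$-union-free} if different subfamilies of at most $t$ edges have different unions. We write $C_t(n,r)$ and $U_t(n,r)$ for the largest number of edges in an $n$-vertex $r$-graph with the respective property. Throughout, $t$ and $r$ are fixed and $n\to\infty$. A function has {\it exponent} $\alpha$ if it equals $n^{\alpha+o(1)}$.

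Shangguan and Tamo \cite{ST} proved that for $t,r\ge3$,
\begin{equation}\label{eq-old}
\Omega\big(n^{\lf\frac{2r}{t+2}\rf+\frac{2r \bmod (t+2)}{t+1}}\big)=C_t(n,r)=O\big(n^{\lc\frac r{\lf t/2\rf+1}\rc}\big),\qquad
\Omega\big(n^{\frac r{t-1}}\big)=U_t(n,r)=O\big(n^{\lc\frac r{t-1}\rc}\big).
\end{equation}
The bounds on $U_t(n,r)$ go back to Blackburn \cite{Bl} and to Frankl and F\"uredi \cite{FF}. For $t=2$ one has $n^{\lc r/2\rc-o(1)}\le C_2(n,r)=O(n^{\lc r/2\rc})$ \cite{Fu,ST}.

The two bounds on $C_t(n,r)$ in \eqref{eq-old} meet when $t$ is even and $t/2+1$ divides $r$. For these parameters Liu, Shangguan and Zhang \cite{LSZc} have since found the leading constant. Their general bounds for locally thin hypergraphs leave the remaining exponents in \eqref{eq-old} unchanged. The gap is widest for odd $t$, where the two exponents are about $\frac{2r}{t+2}$ and $\frac{2r}{t+1}$. It was suggested in \cite{ST} that $C_t(n,r)=O(n^{\lc 2r/(t+2)\rc})$, with $C_3(n,5)=O(n^2)$ as a test case. We show that it is the lower bound that has to move.

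\subsection{$t$-cancellative $r$-graphs}

\begin{theorem}\label{thm-main}
Let $t\ge2$, $r\ge3$ and $w=\lf t/2\rf+1$. If $t$ is even, or if $r\not\equiv1\pmod w$, then
$$n^{\lc r/w\rc}e^{-O(\sqrt{\log n})}\le C_t(n,r)=O(n^{\lc r/w\rc}).$$
\end{theorem}

The lower bound is the new part. Some loss in it is to be expected, since F\"uredi \cite{Fu} showed that $C_2(n,3)=o(n^2)$ is equivalent to the $(7,4)$-conjecture of Brown, Erd\H os and S\'os.

For the remaining parameters we do not determine the exponent. Let $R(m)$ be the largest size of a subset of $\{1,\ldots,m\}$ in which $x_1+3x_2=2x_3+2x_4$ has only constant solutions.

\begin{theorem}\label{thm-exc}
For all $w\ge2$ and $k\ge1$,
$$n^{k+2/3}e^{-O(\sqrt{\log n})}\le C_{2w-1}(n,wk+1)=o(n^{k+1}).$$
Moreover, if $R(m)=m^{1-o(1)}$, then $C_{2w-1}(n,wk+1)=n^{k+1-o(1)}$.
\end{theorem}

In particular $C_3(n,5)\ge n^{8/3-o(1)}$, which answers the question of \cite{ST} in the negative.

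Deciding whether the exponent is always $\lc r/w\rc$ would settle one of two known problems. If it is smaller for even one pair $(t,r)$, then by Theorem \ref{thm-exc} the estimate $R(m)=m^{1-o(1)}$ is false. This would answer a question of Ruzsa \cite{Ru}; see \cite{HS} for recent progress. If it is $2$ for $(t,r)=(3,3)$, then there are $3$-graphs with $n^{2-o(1)}$ edges and no five edges on nine vertices (see Section \ref{sec-upper}), contrary to a conjecture of Gowers and Long \cite{GL}. The link between these two problems was observed in \cite{GL}.

\subsection{$t$-union-free $r$-graphs}

For union-free hypergraphs the method leaves no exception.

\begin{theorem}\label{thm-uf}
For all $t\ge3$ and $r\ge3$ we have $U_t(n,r)=n^{\lc\frac r{t-1}\rc-o(1)}$.
\end{theorem}

Most cases of this theorem are known. Liu, Shangguan and Zhang \cite{LSZu} determined $U_t(n,r)$ asymptotically unless $r\in\{t,t+1\}$, or $(t,r)=(4,7)$, or $t=3$ and $r$ is odd. The exponent for $r=t$, and hence for $r=t+1$, is due to F\"uredi and Ruszink\'o \cite{FR} when $t\ge4$ and to Kong, Shangguan and Wang \cite{KSW} when $t=3$. The cases that appear to be new are $U_4(n,7)$ and $U_3(n,r)$ for all odd $r\ge5$.

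Section \ref{sec-con} describes the construction and derives all the lower bounds from two lemmas, which are proved in Section \ref{sec-lem}. Section \ref{sec-upper} contains the upper bound of Theorem \ref{thm-exc}.

{\it Notations.} We put $[r]=\{1,\ldots,r\}$. The conjugate transpose of $B$ is $B^*$, and $\langle x,y\rangle=x^*y$. Indices that range over $\{1,2,3\}$ are read modulo $3$. Implied constants may depend on $t$ and $r$.

\section{Constructions based on Gram matrices}\label{sec-con}

Our hypergraphs are subsets of a linear code on which all inner products are constant. The use of a sphere goes back to Behrend \cite{Be} and Ruzsa and Szemer\'edi \cite{RS}. Alon and Shapira \cite{AS} combined it with linear codes, and Gowers and Janzer \cite{GJ} built hypergraphs from tuples of vectors with prescribed angles. Here the code is defined over a number field, and each forbidden configuration is excluded by an embedding of the field chosen for that purpose.

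Fix integers
$$w\ge2,\qquad k\ge1,\qquad K=k+1,\qquad t\in\{2w-2,2w-1\},\qquad r\ge wk+1.$$
A {\it pattern} is a list $\pi=(X;S_1,\ldots,S_t;T_1,\ldots,T_t)$ of subsets of $[r]$, each of size at most $k$, such that $(S_a)$ and $(T_a)$ are both partitions of $[r]\setminus X$ and $S_a\cap T_a=\emptyset$ for all $a$. Empty parts are allowed. A pattern records how $t$ edges cover $B\triangle C$ in an $r$-partite $r$-graph. We call $\pi$ a {\it wicket} if $t=2w-1$, $r=wk+1$, $X=\emptyset$ and, after renumbering the pairs $(S_a,T_a)$,
$$T_1=S_2,\qquad T_2=S_3,\qquad T_3=S_1,\qquad |S_1|+|S_2|+|S_3|=2k+1.$$
For $t=r=3$ this describes the usual wicket, formed by three rows and two columns of a $3\times3$ grid.

Let $v_1,\ldots,v_r\in F^K$, where $F$ is a subfield of $\CC$. Given sets $S_a\subseteq[r]$, we write $P_a$ for the span of $\{v_i:i\in S_a\}$. The vectors are {\it generic} if any $K$ of them are independent, and $P_1\cap P_2\cap P_3=0$ whenever $S_1,S_2,S_3$ are disjoint sets of size at most $k$ and of total size $2k+1$. The codimensions of these three subspaces add up to $K+1$, so genericity is a nonempty Zariski-open condition.

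\begin{lemma}\label{lem-wicket}
Let $v_1,\ldots,v_r\in F^K$ be generic, and let $S_1,S_2,S_3\subseteq[r]$ be disjoint sets of size at most $k$ and of total size $2k+1$.
\begin{itemize}
\item[$(a)$] There are pairwise independent linear forms $f_1,f_2,f_3$ on $F^K$ with $f_1+f_2+f_3=0$ and $f_a(P_a)=0$, whose common kernel is $Z=\sum_{a=1}^3(P_a\cap P_{a+1})$.
\item[$(b)$] Let $A_1,A_2,A_3,B,C\in F^{d\times K}$. Suppose that $A_a$ agrees with $B$ on $P_a$ and with $C$ on $P_{a+1}$ for each $a$, and that $Bv_i\ne Cv_i$ for all $i$. Then there are nonzero $z_1,z_2,z_3\in F^d$ with
\begin{equation}\label{eq-wicket}
z_1+z_2+z_3=0,\qquad A_a=B+z_af_a,\qquad C=B+z_1f_1-z_3f_2.
\end{equation}
\end{itemize}
\end{lemma}

The next lemma is the main step.

\begin{lemma}\label{lem-key}
There are a number field $F$, with ring of integers $\OO$, and generic vectors $v_1,\ldots,v_r\in\OO^K$ with the following property. Let $\pi$ be a pattern, let $d\ge1$, and let $B,C\in F^{d\times K}$ be distinct. Suppose that, under every embedding $F\to\CC$,
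\begin{equation}\label{eq-gram}
B^*B=C^*C,\qquad Bv_i=Cv_i\ \ (i\in X),\qquad \langle Bv_i,(B-C)v_j\rangle=0\ \ (a\in[t],\ i\in S_a,\ j\in T_a).
\end{equation}
Then $\pi$ is a wicket, and $Bv_i\ne Cv_i$ for all $i\in[r]$.
\end{lemma}

\subsection{Proofs of Theorems \ref{thm-main}, \ref{thm-exc} and \ref{thm-uf}}

Take $F$ and $v_1,\ldots,v_r$ from Lemma \ref{lem-key}. Let $\theta_1,\ldots,\theta_g$ be an integral basis of $\OO$, and let $\OO_N$ consist of the elements whose coordinates in this basis lie in $[-N,N]$. A matrix over $\OO$ can be written as $B=\sum_l\theta_lB_l$ with integer matrices $B_l$. Its {\it type} is the list of all the products $B_l^{\mathsf T}B_m$. Matrices of the same type have the same Gram matrix $B^*B$ under every embedding of $F$. The matrices in $\OO_N^{d\times K}$ have at most $(2dN^2+1)^{g^2K^2}$ types.

Choose an integer constant $c$ such that $Bv_i\in\OO_{cN}^d$ for all $B\in\OO_N^{d\times K}$ and $i\in[r]$. Given a large $n$, put $d=3\lc\sqrt{\log n}\rc$, and let $N$ be the largest integer with $r(2cN+1)^{gd}\le n$. Then $\log N=\Theta(\sqrt{\log n})$ and $N^{gd}=ne^{-O(\sqrt{\log n})}$. So the matrices of the most frequent type form a set $\ma M\subseteq\OO_N^{d\times K}$ with
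$$|\ma M|\ge n^{k+1}e^{-O(\sqrt{\log n})}.$$
Let $\ma H$ be the $r$-graph on $[r]\times\OO_{cN}^d$ that has an edge $\{(i,Bv_i):i\in[r]\}$ for each $B\in\ma M$. It has at most $n$ vertices. Since any $K$ of the $v_i$ form a basis, edges given by different matrices share at most $k$ vertices. We identify each edge with its matrix.

\begin{claim}\label{cl-cover}
If $A_1,\ldots,A_t,B,C\in\ma H$ are distinct and the $A_a$ cover $B\triangle C$, then $t=2w-1$, $r=wk+1$ and, after renumbering, the hypotheses of Lemma \ref{lem-wicket} $(b)$ hold for some wicket.
\end{claim}

\begin{proof}
Let $X=\{i:Bv_i=Cv_i\}$. Put each $i\notin X$ into one set $S_a$ for which $A_av_i=Bv_i$, and into one set $T_b$ for which $A_bv_i=Cv_i$. This gives a pattern. For $i\in S_a$ and $j\in T_a$ we have, under every embedding,
$$\langle Bv_i,Cv_j\rangle=\langle A_av_i,A_av_j\rangle=\langle Bv_i,Bv_j\rangle.$$
Hence \eqref{eq-gram} holds, and Lemma \ref{lem-key} applies.
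\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-main}}]
The upper bound is from \cite{Fu,ST}. If $r\le w$, a family of disjoint edges gives the lower bound. Otherwise take $k=\lc r/w\rc-1$. By Claim \ref{cl-cover}, $\ma H$ is $t$-cancellative.
\end{proof}

When $t=2w-1$ and $r=wk+1$ we must also deal with wickets, and for this we reduce modulo a prime. Fix forms $f_1,f_2,f_3$ for each of the finitely many wickets, and fix $v_0\in\OO^K$ on which none of these forms vanishes. The elements of $\OO_{2cN}$ have norm at most $c'N^g$ in absolute value, for a constant $c'$. By Chebotarev's density theorem, for large $N$ some prime $p\in(c'N^g,2c'N^g)$ splits completely in $F(\sqrt{-3})$. Then $p\equiv1\pmod3$, and there is a ring homomorphism $\rho:\OO\to\F_p$. Every element of its kernel has norm divisible by $p$, so $\rho$ is injective on $\OO_{cN}$.

Extend $\rho$ to fractions whose denominators are outside its kernel. Any fixed nonzero element of $F$ then has a nonzero image once $n$ is large. If $B,C\in\OO_N^{d\times K}$ in Lemma \ref{lem-wicket} $(b)$, it follows that
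\begin{equation}\label{eq-nonzero}
\lambda_a:=\rho(f_a(v_0))\ne0,\qquad\lambda_1+\lambda_2+\lambda_3=0,\qquad\rho(z_a)\ne0.
\end{equation}
For the last assertion, note that $z_af_a(v_i)=Cv_i-Bv_i\ne0$ when $i\in S_{a+1}$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-exc}, the lower bounds}]
F\"uhrer and Solymosi \cite{FS} used caps to avoid wickets in $3$-graphs. We use a particular cap, the elliptic paraboloid, which handles all our wickets at once. Let $\nu$ be a nonsquare in $\F_p$. For $x\in\F_p^3$ put $q(x)=x_1^2-\nu x_2^2$ and $\psi(x)=q(x)+x_3$. Split $\rho(Bv_0)\in\F_p^d$ into $d/3$ blocks of length three and evaluate $\psi$ on each block. There are $p^{d/3}\le n^{1/3}e^{O(\sqrt{\log n})}$ possible outcomes. Keep only the $B\in\ma M$ with the most frequent outcome. This leaves the required number of edges.

Suppose that the resulting $r$-graph is not $t$-cancellative. Claim \ref{cl-cover} gives five edges satisfying \eqref{eq-wicket} and \eqref{eq-nonzero}. Fix a block, and let $b,u_a\in\F_p^3$ be the restrictions of $\rho(Bv_0),\rho(z_a)$ to it. Write $q_a=q(u_a)$ and $\psi(b+h)-\psi(b)=\ell(h)+q(h)$, where $\ell$ is linear. This expression vanishes at $h=\lambda_au_a$ for each $a$, and at $h=\lambda_1u_1-\lambda_2u_3$.

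The first three equations give $\ell(u_a)=-\lambda_aq_a$. Since $u_1+u_2+u_3=0$, we get $\sum_a\lambda_aq_a=0$, and the fourth equation becomes
$$0=(-\lambda_1^2q_1+\lambda_2\lambda_3q_3)+\lambda_1^2q_1+\lambda_2^2q_3-\lambda_1\lambda_2(q_2-q_1-q_3)=\lambda_1\lambda_2(q_1-q_2).$$
Therefore $q_1=q_2=q_3$. For each of the two primitive cube roots of unity $\omega\in\F_p$,
$$q(u_1-\omega u_2)=q_1+\omega^2q_2-\omega(q_3-q_1-q_2)=(1+\omega+\omega^2)q_1=0.$$
As $\nu$ is a nonsquare, the first two coordinates of $u_1$ and $u_2$ vanish. Then $\ell(u_1)=-\lambda_1q_1=0$, so the third coordinate of $u_1$ vanishes too. This holds in every block, so $\rho(z_1)=0$, contradicting \eqref{eq-nonzero}.

Now assume that $R(m)=m^{1-o(1)}$, and start again from $\ma M$. For a given wicket, choose $v'\in\OO^K$ such that $(f_1(v'),f_2(v'),f_3(v'))$ is a nonzero multiple of $(1,1,-2)$. Then \eqref{eq-wicket} implies
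$$A_3v'+3Bv'=2A_1v'+2A_2v',\qquad A_1v'\ne Bv'.$$
The vectors $Bv'$, $B\in\ma M$, lie in a box of side $O(N)$ in $\mathbb Z^{gd}$. Reading coordinates as digits gives a homomorphism to $\mathbb Z$ that maps this box injectively into an interval of length $m=n^{1+o(1)}$. By averaging, some translate of a solution-free set of size $R(m)$ contains the images of an $n^{-o(1)}$ fraction of $\ma M$. Keeping only these matrices removes the given wicket. Repeating this for each wicket leaves a $t$-cancellative $r$-graph with $n^{k+1-o(1)}$ edges.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-uf}}]
By \eqref{eq-old} we need only show that $U_{w+1}(n,r)\ge n^{\lc r/w\rc-o(1)}$ for $w\ge2$. We may assume that $r>w$, and we put $k=\lc r/w\rc-1$.

Consider any $r$-graph in which two edges share at most $k$ vertices. Suppose that distinct families $\ma A,\ma B$ of at most $w+1$ edges have the same union. No edge is covered by $w$ others, so $|\ma A|=|\ma B|=w+1$. One of the following must occur.
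\begin{itemize}
\item[(i)] The families share $w$ edges, which cover the symmetric difference of the remaining two.
\item[(ii)] There are two edges $B,C\in\ma B\setminus\ma A$, and $\ma A$ covers both.
\end{itemize}
Neither is possible in a $(w+1)$-cancellative $r$-graph with at least $w+3$ edges. So Claim \ref{cl-cover} finishes the proof if $w\ge3$ (take $t=2w-2\ge w+1$), and also if $w=2$ and $r$ is even (take $t=3$).

There remains $w=2$ and $r=2k+1$, for which we take $t=3$. We adapt the delayed cubic term that Kong, Shangguan and Wang \cite{KSW} introduced for $k=1$. Identify the vector space $\F_p^d$ with the field $\F_{p^d}$. For $B\in\OO_N^{d\times K}$, regard the $d$ coordinates of $\rho(Bv_0)^3$ as integers in $[0,p)$, and write each with $g$ digits in base $\lc p^{1/g}\rc=O(N)$. Use these digits as the coordinates of a vector $\varphi(B)\in\OO^d$. An additive relation among vectors $\varphi(B)$ implies the same relation among the cubes $\rho(Bv_0)^3$.

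Fix $L\ge1$. Given a sequence $\mathbf B=(B^1,\ldots,B^L)$ in $\OO_N^{d\times K}$, put $B^0=B^{L+1}=0$ and define an edge whose vertex in part $i\in[r]$ is
$$\big(B^lv_i+\delta_{i1}\varphi(B^{l-1})\big)_{l=1}^{L+1},$$
where $\delta$ is the Kronecker delta. Keep a largest class of sequences on which, for each $l\in[L]$, the type of the augmented matrix $(B^l\mid\varphi(B^{l-1}))$ is constant. There are at most $n^{L+1+o(1)}$ vertices and at least $n^{KL-o(1)}$ sequences. By induction on $l$, the first $l$ entries of any $K$ vertices of an edge determine $B^1,\ldots,B^l$. In particular, edges given by different sequences share at most $k$ vertices. Since $L$ is arbitrary, it suffices to rule out (i) and (ii).

Suppose that at most three other edges $\mathbf A_a$ cover $\mathbf B\triangle\mathbf C$, and form a pattern as in Claim \ref{cl-cover}. Let $l$ be least with $B^l\ne C^l$. Write $A_a,B,C$ for the $l$th terms, and put $y=\varphi(B^{l-1})=\varphi(C^{l-1})$. Under every embedding, equality of types gives $B^*B=C^*C$ and $y^*(B-C)=0$. As in Claim \ref{cl-cover}, it also gives
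$$\langle Bv_i+\delta_{i1}y,\,(B-C)v_j\rangle=0\qquad(i\in S_a,\ j\in T_a).$$
Thus \eqref{eq-gram} holds, so the pattern is a wicket and $Bv_i\ne Cv_i$ for all $i$. A wicket has three nonempty parts $S_a$, and this rules out (i).

In case (ii), write $\ma B=\{\mathbf B,\mathbf C,\mathbf D\}$. Since $|S_a\cup T_a|\ge K$, each $\mathbf A_a$ has the same first $l-1$ terms as $\mathbf B$ and $\mathbf C$. Hence Lemma \ref{lem-wicket} $(b)$ applies to the $l$th terms. For $i\in S_a$ we have $f_{a+1}(v_i)=-f_{a-1}(v_i)\ne0$, and \eqref{eq-wicket} gives
$$(A_{a+1}-B)v_i=z_{a+1}f_{a+1}(v_i)\ne0,\qquad (A_{a+1}-C)v_i=-z_af_{a+1}(v_i)\ne0.$$
So in every part the edges of $\ma A$ have three distinct vertices, and these must be the vertices of $\mathbf B,\mathbf C,\mathbf D$ in some order. Add them up. Parts $2,\ldots,K+1$ give $\mathbf A_1+\mathbf A_2+\mathbf A_3=\mathbf B+\mathbf C+\mathbf D$, so the $l$th term of $\mathbf D$ is $D=B+z_2f_2-z_3f_1$. Entry $l+1$ of part $1$ then gives $\sum_a\varphi(A_a)=\varphi(B)+\varphi(C)+\varphi(D)$.

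With $b=\rho(Bv_0)$ and $u_a=\rho(z_a)$ in $\F_{p^d}$, we obtain
$$\sum_{a=1}^3(b+\lambda_au_a)^3=b^3+(b+\lambda_1u_1-\lambda_2u_3)^3+(b+\lambda_2u_2-\lambda_1u_3)^3.$$
Because $\sum\lambda_a=0$ and $\sum u_a=0$, the triples $(\lambda_1u_1,\lambda_2u_2,\lambda_3u_3)$ and $(0,\lambda_1u_1-\lambda_2u_3,\lambda_2u_2-\lambda_1u_3)$ have the same first and second elementary symmetric functions. By Newton's identities, the two sides above differ by $3\prod_a\lambda_au_a$. This is nonzero by \eqref{eq-nonzero}, a contradiction.
\end{proof}

\section{Proofs of Lemmas \ref{lem-wicket} and \ref{lem-key}}\label{sec-lem}

\subsection{Proof of Lemma \ref{lem-wicket}}

Any two of the sets $S_a$ have at least $K$ elements together. So $P_a+P_{a+1}=F^K$, and $P_a\cap P_{a+1}$ has dimension $k-|S_{a+2}|$. The sum defining $Z$ is direct, because in a relation among its three summands each term lies in $P_1\cap P_2\cap P_3=0$. Therefore $\dim Z=k-1$ and
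$$\dim(P_a\cap Z)\ge2k-|S_{a+1}|-|S_{a+2}|=|S_a|-1.$$
The images of the $P_a$ in the plane $F^K/Z$ thus have dimension at most one, and any two of them span the plane. They are three distinct lines, and suitably scaled equations of these lines give $(a)$.

In $(b)$, the matrix $C-B$ vanishes on each $P_a\cap P_{a+1}$, and hence on $Z$. So $C-B=z_1f_1-z_3f_2$ for some $z_1,z_3\in F^d$. Put $z_2=-z_1-z_3$. On $P_{a+1}$ we then have $C-B=z_af_a$, which shows that $z_a\ne0$. Finally, $A_a-B$ agrees with $z_af_a$ on both $P_a$ and $P_{a+1}$, and hence everywhere.\qed

\subsection{Proof of Lemma \ref{lem-key}}

Let $\mathbb K$ be $\R$ or $\CC$. We say that $v=(v_1,\ldots,v_r)\in(\mathbb K^K)^r$ {\it admits} $\pi$ if some matrices $B,C$ over $\mathbb K$ satisfy \eqref{eq-gram} and have $Bv_i\ne Cv_i$ for all $i\notin X$. Exchanging $B$ and $C$ shows that this notion is symmetric in the two partitions. Given such matrices, put $M(x,y)=\langle Bx,(B-C)y\rangle$. From $B^*B=C^*C$ we get
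\begin{equation}\label{eq-M}
2\operatorname{Re}M(x,x)=\|(B-C)x\|^2,\qquad M(x,\cdot)=M(\cdot,x)=0\ \text{ whenever } Bx=Cx.
\end{equation}
In particular $M\ne0$, while $M(v_i,v_j)=0$ for all $(i,j)$ in
$$E(\pi)=(X\times[r])\cup([r]\times X)\cup\bigcup_{a=1}^t(S_a\times T_a).$$

Call $\pi$ {\it avoidable} if, for $\mathbb K=\R$ or for $\mathbb K=\CC$, there is a nonempty open subset of $(\mathbb K^K)^r$ no point of which admits $\pi$. We will show that every pattern other than a wicket is avoidable.

Call $\pi$ {\it spanning} if there are $x_1,\ldots,x_r,y_1,\ldots,y_r\in\CC^K$ such that the tensors $x_i\otimes y_j$, $(i,j)\in E(\pi)$, span $\CC^K\otimes\CC^K$. This notion is also symmetric in the two partitions. The vectors $x_i$ and $y_i$ need not be related, and complex conjugation is what allows this freedom.

\begin{claim}\label{cl-span}
Every spanning pattern is avoidable.
\end{claim}

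\begin{proof}
Some $K^2$ of the tensors have a determinant $\Delta(x,y)$ that is a nonzero polynomial. Then $\Delta(\bar v,v)$ is a nonzero polynomial in the real and imaginary parts of $v$. On the open set where it does not vanish, a sesquilinear form with $M(v_i,v_j)=0$ for all $(i,j)\in E(\pi)$ is zero.
\end{proof}

We find spanning vectors by colouring. Below, $e_1,\ldots,e_K$ is the standard basis, and any vector that is not specified is zero.

\begin{fact}\label{fact}
A set that is partitioned into parts of size at most $s$ has an $s$-colouring in which no part repeats a colour and the sizes of the colour classes differ by at most one.
\end{fact}

To see this, list the elements part by part and colour them cyclically.

\begin{claim}\label{cl-X}
If $X\ne\emptyset$, then $\pi$ is spanning.
\end{claim}

\begin{proof}
Put $h=K-|X|$, so that $1\le h\le k$ and $r-|X|\ge(w-1)k+h$. Apply Fact \ref{fact} to the partition $(S_a)$ with $k$ colours. At least $h$ classes have size at least $w$. Let $x_i$ take the values $e_1,\ldots,e_h$ on $h$ such classes, one value for each class, and the values $e_{h+1},\ldots,e_K$ on the elements of $X$. Define the $y_j$ in the same way from $(T_a)$.

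For $l,m\le h$, the value $e_l$ occurs in at least $w$ of the sets $S_a$, and the value $e_m$ in at least $w$ of the sets $T_a$. As $2w>t$, some index $a$ serves for both, and we obtain $e_l\otimes e_m$. The other basis tensors come from $X\times[r]$ and $[r]\times X$.
\end{proof}

From now on $X=\emptyset$. A part is {\it full} if it has $k$ elements. Call a set $I\subseteq[t]$ of size $w+1$ {\it good} if $S_a\ne\emptyset$ for all $a\in I$, and either all these parts are full or no other $S_a$ is full. Since $r>wk$, the indices of the $w+1$ largest parts $S_a$ form a good set.

\begin{claim}\label{cl-I}
If $\sum_{a\in I}|T_a|\ge2K$ for some good set $I$, then $\pi$ is spanning.
\end{claim}

\begin{proof}
Pick $i_a\in S_a$ for each $a\in I$, and let the $x_{i_a}$ be pairwise independent vectors in the plane $\Pi$ spanned by $e_k$ and $e_{k+1}$. Since $I$ is good, we can choose $w(k-1)$ further elements of $[r]$, at most $k-1$ from each $S_a$. By Fact \ref{fact} they split into $k-1$ classes, each meeting $w$ different parts. Put $x_i=e_l$ on the $l$th class.

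Any $w$ of the sets $T_a$ have at least $r-(t-w)k\ge K$ elements in total. So if any $K$ of the $y_j$ are independent, the span of our tensors contains $e_l\otimes\CC^K$ for all $l\le k-1$.

Next apply Fact \ref{fact} to $\bigcup_{a\in I}T_a$ with $K$ colours. Each colour occurs in two different parts. If $y_j=e_m$ on the $m$th class, then the tensors $x_{i_a}\otimes y_j$ with $a\in I$ and $j\in T_a$ span $\Pi\otimes\CC^K$.

Thus spanning $\Pi\otimes\CC^K$ in this way is a nonempty Zariski-open condition on $y$. So is the independence of any $K$ of the $y_j$. Some $y$ satisfies both conditions.
\end{proof}

For every good set $I$ we have $\sum_{a\in I}|T_a|\ge r-(t-w-1)k$. This is at least $3k+1\ge2K$ if $t=2w-2$, and it equals $2k+(r-wk)$ if $t=2w-1$. Hence a pattern that is not spanning satisfies
\begin{equation}\label{eq-tight}
X=\emptyset,\quad t=2w-1,\quad r=wk+1,\quad\text{and $T_a$ is full whenever some good set omits $a$.}
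\end{equation}
The same holds with the two partitions exchanged. This is all that Theorem \ref{thm-main} requires. For the remaining patterns we work over $\R$, where \eqref{eq-M} gives $M(v_i,v_i)>0$ for all $i$.

\begin{claim}\label{cl-real}
A pattern that is neither spanning nor a wicket is avoidable.
\end{claim}

\begin{proof}
Each partition has at least $w+1$ nonempty parts. By symmetry there are two cases.

{\it Case 1: at least $w+2$ of the $S_a$ are nonempty.} Then $k\ge2$, and at most $w-1$ of the $S_a$ are full. If $S_b$ is not full, some good set omits $b$, so $T_b$ is full by \eqref{eq-tight}. At most $w$ of the $T_b$ can be full. So there are exactly $w$ indices $b$ for which $S_b$ is not full, and their sets $T_b$ cover all of $[r]$ except one element $j$. We have $j\in T_a$ for an index $a$ with $S_a$ full.

At least three of these $w$ indices have $S_b\ne\emptyset$. Choose one of them with $T_b\ne S_a$ and $j\notin S_b$, and pick $i\in S_b$. Then $i\ne j$, and neither $i$ nor $j$ lies in $S_a\cup T_b$.

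For generic real $v$, define linear forms $f(x)=\det((v_l)_{l\in S_a},x)$ and $h(x)=\det((v_l)_{l\in T_b},x)$. They are independent, and they do not involve $v_i$ or $v_j$. So
\begin{equation}\label{eq-sign}
f(v_i)h(v_i)f(v_j)h(v_j)<0
\end{equation}
on a nonempty open set of generic $v$. If such a $v$ admits $\pi$, then $M(\cdot,v_j)=\alpha f$ and $M(v_i,\cdot)=\beta h$ for some real $\alpha,\beta$. It follows that
$$\alpha f(v_j)>0,\qquad\beta h(v_i)>0,\qquad\alpha f(v_i)=\beta h(v_j),$$
which contradicts \eqref{eq-sign}.

{\it Case 2: each partition has exactly $w+1$ nonempty parts.} By \eqref{eq-tight}, the $w-2$ indices with $S_a=\emptyset$ have $T_a$ full, and the $w-2$ indices with $T_a=\emptyset$ have $S_a$ full. Three indices remain, say $1,2,3$. Both $S=S_1\cup S_2\cup S_3$ and $T=T_1\cup T_2\cup T_3$ have size $2k+1$. We may assume that some generic real $v$ admits $\pi$, since otherwise $\pi$ is avoidable.

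For $a\in\{1,2,3\}$ the vectors indexed by $T_a\cup T_{a+1}$ span $\R^K$. So $M(x,\cdot)=0$ for $x\in P_a\cap P_{a+1}$. By \eqref{eq-M}, the kernel of $B-C$ contains the subspace $Z$ of Lemma \ref{lem-wicket}, which has codimension two. The kernel is not a hyperplane: otherwise $M$ would be a nonzero form on a one-dimensional quotient in which no $v_i$ vanishes, although $M(v_i,v_j)=0$ on $S_1\times T_1$. So the kernel is $Z$, and $M$ descends to the plane $\R^K/Z$, where $M(x,x)>0$ for all $x\ne0$.

Let $[\cdot,\cdot]$ be a nonzero alternating form on this plane, and write $M(x,y)=[\Lambda x,y]$. The linear map $\Lambda$ has no real eigenvector, so $\det\Lambda>0$. The images of $P_1,P_2,P_3$ are three distinct lines. For $j\in T_a$, the image of $v_j$ spans the line to which $\Lambda$ sends the image of $P_a$. Thus $S_1,S_2,S_3$ are the classes of $S$ under the relation of having parallel images, and $T_1,T_2,T_3$ are the classes of $T$. If $S=T$, the two partitions of this set coincide, and $S_a\cap T_a=\emptyset$ makes $\pi$ a wicket. So we may assume that there is some $j_1\in T_1\setminus S$.

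Pick $j_2\in T_2$, $j_3\in T_3$ and $i_a\in S_a$. In the plane we have $v_{j_a}=\mu_a\Lambda v_{i_a}$ with $\mu_a\ne0$. Therefore every generic $v$ that admits $\pi$ satisfies
$$\Theta:=\prod_{1\le a<b\le3}[v_{i_a},v_{i_b}][v_{j_a},v_{j_b}]=(\mu_1\mu_2\mu_3)^2(\det\Lambda)^3\prod_{1\le a<b\le3}[v_{i_a},v_{i_b}]^2>0.$$
The sign of $\Theta$ does not depend on the choice of the alternating form. Now vary $v_{j_1}$ alone. This does not change $Z$, and $\Theta$ is a nonzero multiple of the product of the independent linear forms $[v_{j_1},v_{j_2}]$ and $[v_{j_1},v_{j_3}]$. So $\Theta<0$ at some generic $v$. Since $Z$ depends continuously on generic $v$, the same is true in a neighbourhood, and no point of that neighbourhood admits $\pi$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-key}}]
By Claims \ref{cl-span} and \ref{cl-real}, for each pattern $\pi$ other than a wicket there is a nonempty real or complex open set $W_\pi$ of tuples that do not admit $\pi$. Let $m$ exceed the number of patterns. Take a number field $F$ with $m$ real embeddings and $m$ pairs of nonreal ones. Such a field is obtained by approximating a real polynomial with $m$ real and $2m$ nonreal simple roots by a rational polynomial that satisfies Eisenstein's criterion at $2$.

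Assign to each $W_\pi$ its own factor, of the appropriate kind, in $F\otimes_{\mathbb Q}\R=\R^m\times\CC^m$. Since $F$ is dense in this product, there is a generic $v\in(F^K)^r$ whose image in each assigned factor lies in the corresponding $W_\pi$. Multiplying $v$ by a positive integer does not affect genericity or the patterns that its images admit. So we obtain a generic $v\in(\OO^K)^r$ such that only wickets can be admitted under all embeddings.

Let $\pi,B,C$ be as in the lemma, and put $X'=\{i:Bv_i=Cv_i\}\supseteq X$. As $B\ne C$, we have $|X'|\le k$. Moving the elements of $X'$ from the parts $S_a$ and $T_a$ into $X$ gives a pattern $\pi'$, which $v$ admits under every embedding. Hence $\pi'$ is a wicket. In particular $X'=\emptyset$ and $\pi'=\pi$.
\end{proof}

\section{Proof of Theorem \ref{thm-exc}, the upper bound}\label{sec-upper}

A hypergraph is {\it linear} if any two edges share at most one vertex. A {\it triangle} in it consists of three edges that meet pairwise in three different vertices. Ruzsa and Szemer\'edi \cite{RS} proved that a triangle-free linear $3$-graph on $n$ vertices has $o(n^2)$ edges. Keeping three vertices of each edge extends this to every larger uniformity. We combine their theorem with the codegree argument of \cite{ST}.

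\begin{proof}[\textbf{Proof of Theorem \ref{thm-exc}, the upper bound}]
Let $\ma G$ be a $(2w-1)$-cancellative $(wk+1)$-graph on $n$ vertices. As long as some $k$-set lies in exactly one or two edges, delete those edges. At most $2\binom nk$ edges are lost, and we may assume that at least $2w+1$ remain. Now, for any edges $B$ and $C$, any $(w-1)k$ vertices of $B$ can be covered by at most $w-1$ edges other than $B$ and $C$.

If two edges shared $k+1$ vertices, their symmetric difference could therefore be covered by $2w-2$ other edges. So any two edges share at most $k$ vertices, and for every $(k-1)$-set $Y$ the link $\{A\setminus Y:Y\subseteq A\in\ma G\}$ is linear. Its uniformity is $(w-1)k+2\ge3$.

Suppose that $A,B,C$ give a triangle in this link. Then $B\setminus C$ and $C\setminus B$ have $(w-1)k+1$ vertices each, and $A$ covers one vertex of each. The rest of $B\triangle C$ is covered by at most $2w-2$ further edges, a contradiction. So every link has $o(n^2)$ edges. Summing over $Y$ gives $|\ma G|=o(n^{k+1})$.
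\end{proof}

We close by justifying the remark on $C_3(n,3)$ in the introduction. A random partition of the vertices, followed by the deletions above, turns a $3$-cancellative $3$-graph with $e$ edges into a tripartite, linear, triangle-free one with at least $2e/9-O(n)$ edges. In a tripartite, linear, triangle-free $3$-graph, five edges on at most nine vertices form three rows and two columns of a $3\times3$ grid \cite[Claim 1]{FS}. The rows would cover both columns, which $3$-cancellativity forbids. Hence $C_3(n,3)=n^{2-o(1)}$ would disprove the conjecture of \cite{GL} that $3$-graphs with no five edges on nine vertices have $O(n^{2-\varepsilon})$ edges for some $\varepsilon>0$.

\end{document}
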